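\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\br}[1]{\overline{#1}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\dw}{\operatorname{dw}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\FYT}{\mathrm{FYT}}
\newcommand{\gc}{g_{\lambda\,\mu(d)\,\nu}}
\newcommand{\tab}[1]{\begin{matrix}#1\end{matrix}}

\title[A product formula for hook Kronecker coefficients]{A product formula for Kronecker coefficients with one hook shape}
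\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ and $\nu$ be arbitrary partitions of $n$ and let $\mu(d)=(n-d,1^d)$. Blasiak's rule for the Kronecker coefficient $\gc$ rests on one involution on colored tableaux. We construct a family of commuting involutions, at least as many as the Durfee size of either partition, and use them to write $(1+t)\sum_d \gc\, t^d$ as an explicit sum of products $t^e\prod(1+t^{2h-1})$, where $h$ runs over the hook lengths of a forest. The number of products with exactly $k$ binomial factors is $\sum_\xi b_{\xi\lambda}b_{\xi\nu}$, where $\xi$ runs over the strict partitions with $k$ parts and $b_{\xi\lambda}$ is the coefficient of $s_\lambda$ in the Schur $P$-function $P_\xi$. The formula thus strengthens Blasiak's theorem and also grades, term by term, the classical expression for the total multiplicity of hooks in a Kronecker product.
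\end{abstract}
\maketitle

\section{Introduction}

Write $M_\lambda$ for the irreducible complex representation of the symmetric group $\mathcal S_n$ indexed by $\lambda\vdash n$. The \emph{Kronecker coefficients} are defined by $M_\lambda\otimes M_\mu\cong\bigoplus_\nu M_\nu^{\oplus g_{\lambda\mu\nu}}$. We study them when $\mu$ is a hook $\mu(d):=(n-d,1^d)$ and the other two shapes are unrestricted. Throughout, $n\ge1$ and
\[
G_{\lambda\nu}(t):=\sum_{d=0}^{n-1}\gc\,t^d .
\]

The Littlewood--Richardson rule expresses $(1+t)G_{\lambda\nu}(t)$ as a generating function for tableaux with barred and unbarred letters, where $t$ records the number of bars. The difficulty is to divide by $1+t$ without introducing signs. This was first achieved by Blasiak.

\begin{theorem}[Blasiak \cite{Bla}]\label{t blasiak}
The polynomial $(1+t)G_{\lambda\nu}(t)$ enumerates the colored Yamanouchi tableaux of \cite{Bla} of shape $\nu$ and content $\lambda$, and changing the color of the southwest corner is an involution on these tableaux. Hence $\gc$ counts those with $d$ bars in which this corner is unbarred.
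\end{theorem}

Liu \cite{Liu} simplified this rule, Blasiak and Liu \cite{BL} derived it from noncommutative Schur functions, and Hayashi \cite{Hay} gave a rule in terms of pictures. Each of these rules accounts for a single factor $1+t$. For other shapes, Lauda and Panova \cite{LP} recently settled the case of one two-row partition, by expanding the corresponding polynomial as a sum of products of Gaussian binomials. Guo, Kang, and Xiong \cite{GKX} interpret every Kronecker coefficient by a recursive elimination procedure, which runs through complete lists of tableaux.

Two facts suggest that the factor $1+t$ is only the first of many. Let $\rk(\lambda)$ be the side of the Durfee square of $\lambda$. First,
\[
(1+t)G_{\lambda\nu}(t)=\sum_{\rho\vdash n}z_\rho^{-1}\chi^\lambda(\rho)\chi^\nu(\rho)\prod_{i=1}^{\ell(\rho)}\big(1-(-t)^{\rho_i}\big),
\]
so by the Murnaghan--Nakayama rule this polynomial vanishes at $t=-1$ to order at least $\max(\rk\lambda,\rk\nu)$. This order can be as large as $\sqrt n$. Second, for a strict partition $\xi$, expand the Schur $P$-function as $P_\xi=\sum_\lambda b_{\xi\lambda}s_\lambda$. The integers $b_{\xi\lambda}$ are nonnegative and have a tableau description due to Stembridge \cite{Ste}. The Cauchy identity for $P$-functions gives
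\begin{equation}\label{e ungraded}
2\,G_{\lambda\nu}(1)=\sum_\xi 2^{\ell(\xi)}\,b_{\xi\lambda}b_{\xi\nu}.
\end{equation}
This formula has many factors of $2$, but it does not separate the hooks.

We prove a rule that explains both facts. A \emph{folded tableau} is a colored tableau for the order $1<2<\cdots<\br2<\br1$, and $\tc(T)$ denotes its number of barred letters. We call $T$ \emph{Yamanouchi} if a certain word, read along its diagonals, is Yamanouchi. The unbarred and barred letters of $T$ encode two families of lattice paths. Overlaying them produces a set $\Arc(T)$ of noncrossing curves, called \emph{arcs}. The arcs form a forest under nesting, and an arc $a$ has length $|a|=2h-1$, where $h$ is its hook length in this forest. Exchanging the two families along $a$ changes $\tc(T)$ by $\pm|a|$. We call $T$ \emph{lowest} if each such exchange increases $\tc(T)$.

\begin{theorem}[Hook Product Rule]\label{t main}
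Let $\lambda$ and $\nu$ be partitions of $n$. Then
\begin{equation}\label{e main}
(1+t)\sum_{d=0}^{n-1}\gc\,t^d=\sum_T t^{\tc(T)}\prod_{a\in\Arc(T)}\big(1+t^{|a|}\big),
\end{equation}
where $T$ runs over the lowest folded Yamanouchi tableaux of shape $\nu$ and content $\lambda$. Moreover,
\begin{enumerate}
\item[(i)] each $T$ has at least $\max(\rk\lambda,\rk\nu)$ arcs, including one of length $1$;
\item[(ii)] for every $k$, the number of $T$ with exactly $k$ arcs is $\sum_{\ell(\xi)=k}b_{\xi\lambda}b_{\xi\nu}$.
\end{enumerate}
\end{theorem}

Cancelling one factor $1+t$ from each term gives a positive rule for $\gc$, as in Theorem~\ref{t blasiak}. The remaining factors carry new information, and they yield inequalities among these coefficients (Corollary~\ref{c inequalities}). By (i), every term has the zero at $t=-1$ predicted above. By (ii), setting $t=1$ in \eqref{e main} gives \eqref{e ungraded} term by term. For instance, if $\lambda=\nu=(3,2,1)$, then the right side of \eqref{e main} is
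\begin{equation}\label{e 321}
(1+t)^3+2t^2(1+t)^2+t^2(1+t)(1+t^3)+2t^3(1+t)^2 .
\end{equation}
Formula \eqref{e main} also holds when $\nu$ is a skew shape. We stress that the improvement is in the conclusion of Theorem~\ref{t blasiak}: we do not obtain a rule for any $\mu$ other than a hook.

Several ingredients come from earlier work. Recoloring two overlaid families of paths is a known technique \cite{FK}, and it underlies the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}. The result closest to our method is the Littlewood--Richardson rule of Nguyen and Pylyavskyy \cite{NP} for these immanants, which is proved by constructing crystals on shuffle tableaux. Once the problem is put in the form of Lemma~\ref{l flows}, an expansion of the shape \eqref{e main} could also be extracted from \cite{RS,NP}. We give instead a short direct argument, showing that recoloring preserves the diagonal Yamanouchi condition. The proof of (ii) uses an identity of Kirillov--Noumi \cite{KN} and Warnaar \cite{War}.

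Section~\ref{s paths} introduces folded tableaux, their lattice paths, and their arcs. In Section~\ref{s product} we count folded Yamanouchi tableaux, state the invariance theorem on which the rule depends, and deduce \eqref{e main} from it. Section~\ref{s flips} proves the invariance theorem. Section~\ref{s more} gives a second version of the rule, discusses its symmetries, and completes the proofs of (i) and (ii).

\section{Folded tableaux and lattice paths}\label{s paths}

We define folded tableaux (\S\ref{ss tableaux}), encode them as pairs of flows in a grid (\S\ref{ss flows}), and decompose such a pair into strands (\S\ref{ss strands}). Our notation for symmetric functions is that of \cite{Mac}.

\subsection{Tableaux}\label{ss tableaux}
Fix a skew shape $\nu/\kappa$ with $n$ cells, drawn in the English convention. The cell in row $r$ and column $s$ lies on \emph{diagonal} $s-r$. We use the \emph{folded order}
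\[
1<2<\cdots<n<\br n<\cdots<\br2<\br1 .
\]
Both $i$ and $\br i$ are said to have \emph{value} $i$.

A \emph{folded tableau} $T$ of shape $\nu/\kappa$ is a filling by these letters that weakly increases along rows and down columns, with no unbarred letter repeated in a column and no barred letter repeated in a row. Its \emph{content} is the sequence whose $i$-th term is the number of letters of value $i$, and $x^T$ is the corresponding monomial in $x_1,\dots,x_n$. Its \emph{total color} $\tc(T)$ is the number of barred letters.

There is a partition $\gamma=\gamma(T)$ such that the unbarred letters fill $\gamma/\kappa$ and the barred letters fill $\nu/\gamma$. The unbarred part is an ordinary semistandard tableau. The barred part becomes one after we erase the bars and apply the reflection $(r,s)\mapsto(-s,-r)$, which keeps every cell on its diagonal. This reflection is a transposition followed by a half-turn, so
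\begin{equation}\label{e gf}
\sum_{T:\ \gamma(T)=\gamma}x^T=s_{\gamma/\kappa}(x_1,\dots,x_n)\,s_{\nu'/\gamma'}(x_1,\dots,x_n).
\end{equation}

No letter occurs twice on a diagonal. We write $U_c$ and $B_c$ for the sets of values of the unbarred and of the barred letters on diagonal $c$.

\subsection{Flows}\label{ss flows}
Choose $L\ge\max(\nu_1,\nu_1')$ and put $I=\{-L,\dots,L-1\}$. For a partition $\gamma$ inside the $L\times L$ square, let $S(\gamma)=\{\gamma_r-r:1\le r\le L\}$. This is a bijection onto the $L$-element subsets of $I$, and by \cite[I (1.7)]{Mac},
\[
I\setminus S(\gamma)=\{s-1-\gamma'_s:1\le s\le L\}.
\]

Consider the grid with vertices $(p,i)$, where $p\in I$ and $1\le i\le n$. It has \emph{horizontal} edges $e(c,i)$ from $(c-1,i)$ to $(c,i)$, of weight $x_i$, and \emph{vertical} edges from $(p,i)$ up to $(p,i+1)$. For each $p\in I$ we add a half-edge coming up into $(p,1)$, the \emph{entrance} $p$, and a half-edge going up out of $(p,n)$, the \emph{exit} $p$.

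A \emph{flow} is a set of edges and half-edges such that every vertex meets either none of them, or exactly one incoming and one outgoing one. Equivalently, it is a family of vertex-disjoint paths from entrances to exits. Its weight is the product of the weights of its horizontal edges.

\begin{lemma}\label{l flows}
Folded tableaux $T$ of shape $\nu/\kappa$ are in bijection with pairs consisting of a \emph{black} flow with entrances $S(\kappa)$ and a \emph{white} flow with entrances $I\setminus S(\nu)$, such that every exit belongs to exactly one of the two. The black exits form the set $S(\gamma(T))$. The edge $e(c,i)$ is in the black flow if and only if $i\in U_c$, and in the white flow if and only if $i\in B_c$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(T)$, and assign the edge $e(c,i)$ to a letter of value $i$ on diagonal $c$. Row $r$ of $\gamma/\kappa$, read from left to right, gives a path from entrance $\kappa_r-r$ to exit $\gamma_r-r$. Column $s$ of $\nu/\gamma$, read from bottom to top, gives a path from entrance $s-1-\nu'_s$ to exit $s-1-\gamma'_s$. This is the usual bijection between semistandard tableaux and disjoint lattice paths, applied to the unbarred part and to the reflected barred part.

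Conversely, in a pair of flows as described, the black exits form $S(\gamma)$ for a unique $\gamma$. Paths move weakly to the right, so $\kappa\subseteq\gamma\subseteq\nu$.
\end{proof}

We need two facts about a single flow.

\begin{lemma}\label{l forced}
A flow that contains $e(c,i)$ and $e(c,i+1)$ also contains $e(c+1,i)$ and $e(c-1,i+1)$.
\end{lemma}

\begin{proof}
The vertex $(c,i+1)$ is entered horizontally, so the flow cannot leave $(c,i)$ vertically. The vertex $(c-1,i)$ is left horizontally, so the flow cannot enter $(c-1,i+1)$ vertically.
\end{proof}

\begin{lemma}\label{l completions}
Fix a flow $F$ and an integer $c$ with $-L<c\le L$, and put $D=\{s:e(c,s)\in F\}$. Consider all flows that have the same entrances and exits as $F$ and the same edges $e(c',s)$ for $c'\ge c$. Let $f$ be the sum, over these flows, of the product of the weights of their edges $e(c',s)$ with $c'<c$.
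\begin{enumerate}
\item[(i)] If $i\notin D$, then $f$ is symmetric in $x_i,x_{i+1}$.
\item[(ii)] If $i,i+1\in D$, then $f$ is $x_{i+1}$ times a polynomial symmetric in $x_i,x_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These flows all agree on the part $p\ge c$ of the grid. On the part $p\le c-1$ they are the arbitrary families of disjoint paths that start at the prescribed entrances and end at the prescribed exits and at the edges $e(c,s)$, $s\in D$. The starting points lie on the bottom side of a rectangle and the endpoints lie on its top and right sides, so planarity determines which is joined to which.

By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, $f$ is, up to sign, a determinant with one row for each of these entrances $a$. The column of an exit $b$ has entries $h_{b-a}(x_1,\dots,x_n)$, and the column of $s\in D$ has entries $h_{c-1-a}(x_1,\dots,x_s)$. Every column is symmetric in $x_i,x_{i+1}$, except for the column of $s=i$. This proves (i). For (ii), subtract the column of $i+1$ from the column of $i$ and use
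\[
h_m(x_1,\dots,x_i)-h_m(x_1,\dots,x_{i+1})=-x_{i+1}\,h_{m-1}(x_1,\dots,x_{i+1}).\qedhere
\]
\end{proof}

\subsection{Strands}\label{ss strands}
The following construction is the one used in \cite{RS}. Overlay the two flows of a folded tableau $T$. An edge or half-edge is \emph{single} if it lies in exactly one of them. At each vertex, link the single edges in pairs as follows.
\begin{itemize}
\item If just one flow visits the vertex, link its incoming edge to its outgoing edge.
\item If both flows visit it, link their two incoming edges if these are distinct, and link their two outgoing edges if these are distinct.
\end{itemize}
Each single edge is then linked to exactly one other at each of its vertices. The resulting chains are the \emph{strands} of $T$. A strand is either closed or has two ends, each an entrance or an exit. Where four single edges meet, west is linked to south and east to north, so the strands can be drawn as disjoint curves.

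An \emph{arc} is a strand joining two exits $p<q$. Its \emph{length} is $q-p$. A \emph{through strand} joins an entrance to an exit. Let $\Arc(T)$ be the set of arcs. Increasing $L$ only adds vertical through strands, so it does not affect the arcs. To \emph{flip} an arc is to move each of its edges from the flow containing it to the other flow.

\begin{proposition}\label{p arcs}
Let $T$ be a folded tableau of shape $\nu/\kappa$.
\begin{enumerate}
\item[(i)] The two ends of an arc have different colors, and the two ends of a through strand have the same color.
\item[(ii)] Every exit between the ends of an arc $a$ is an end of an arc nested in $a$. Hence $|a|=2h-1$, where $h$ is the number of arcs nested in $a$, including $a$ itself.
\item[(iii)] $T$ has at least $|S(\nu)\setminus S(\kappa)|$ arcs. This number is positive, and equals $\rk(\nu)$ if $\kappa=\varnothing$.
\item[(iv)] Flipping an arc $a$ produces a folded tableau with the same shape, the same strands, and the same multiset of values on each diagonal. The total color increases by $|a|$ if the right end of $a$ was black, and decreases by $|a|$ otherwise.
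\end{enumerate}
\end{proposition}

\begin{proof}
Reverse the direction of the single white edges. Every link then joins an edge pointing into its vertex with an edge pointing out of it, so each strand is consistently oriented. This gives (i). Statement (ii) holds because every exit is single and the strands are disjoint.

For (iii), let $r=|S(\nu)\setminus S(\kappa)|=|S(\kappa)\setminus S(\nu)|$. The entrances in $S(\kappa)\setminus S(\nu)$ are used twice and those in $S(\nu)\setminus S(\kappa)$ are unused. So there are $2L-2r$ single entrances, and at most this many through strands. At least $2r$ of the $2L$ exits are therefore ends of arcs. We have $r>0$ because $\nu\ne\kappa$. If $\kappa=\varnothing$, then $r$ is the number of $j$ with $\nu_j\ge j$.

For (iv), consider the effect of the flip at a vertex. If only one flow visits it, then both of its edges change color or neither does. If both flows visit it, then the flip can only exchange the colors of the two incoming edges, or of the two outgoing edges, or both. So the result is again a pair of flows. It has the same entrances, and each edge and exit is used as many times as before. By Lemma~\ref{l flows} it is a folded tableau of the same shape. The strands and the values on each diagonal depend only on how many times each edge is used. Finally, moving a black exit from $q$ to $p$ decreases $|\gamma(T)|$ by $q-p$.
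\end{proof}

\begin{example}\label{ex 22}
Let $\nu=(2,2)$, $\kappa=\varnothing$, and $L=2$. The first tableau below has two arcs. One joins the exits $-1$ and $0$, and its only horizontal edge is $e(0,2)$. The other joins $-2$ and $1$, and its horizontal edges are $e(-1,2)$, $e(0,1)$, $e(1,1)$. Flipping the short arc, the long arc, or both gives the other three tableaux:
\[
\tab{1&1\\2&2}\qquad\qquad
\tab{1&1\\2&\br2}\qquad\qquad
\tab{2&\br1\\ \br2&\br1}\qquad\qquad
\tab{\br2&\br1\\ \br2&\br1}
\]
\end{example}

\section{A product formula for one hook shape}\label{s product}

We now select the folded tableaux that count Kronecker coefficients, and group them into orbits under flips.

\subsection{Folded Yamanouchi tableaux}
A word in the positive integers is \emph{Yamanouchi} if, for each $i$, every terminal segment contains at least as many letters $i$ as letters $i+1$.

\begin{definition}
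The \emph{diagonal word} $\dw(T)$ of a folded tableau is obtained by going through the diagonals $c$ in increasing order, and listing for each one first $B_c$ and then $U_c$, both in increasing order. The tableau $T$ is \emph{Yamanouchi} if $\dw(T)$ is. We write $\FYT_\lambda(\nu/\kappa)$ for the set of folded Yamanouchi tableaux of shape $\nu/\kappa$ and content $\lambda$.
\end{definition}

The tableaux of Example~\ref{ex 22} have diagonal words $2121$, $2211$, $2121$, and $2121$, so all four are Yamanouchi.

\subsection{Counting folded Yamanouchi tableaux}
The next proposition is a form of the Littlewood--Richardson rule in which two tableaux are read simultaneously. Rules of this kind are familiar from the theory of domino tableaux \cite{CL,vL}. We include a proof.

\begin{proposition}\label{p count}
For each $\gamma$, the number of $T\in\FYT_\lambda(\nu/\kappa)$ with $\gamma(T)=\gamma$ is $\langle s_{\gamma/\kappa}\,s_{\nu'/\gamma'},\,s_\lambda\rangle$.
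\end{proposition}

\begin{proof}
For a polynomial $f$ in $x_1,\dots,x_n$, let $\Alt(f)$ be the antisymmetrization of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}f$, divided by the Vandermonde determinant. This linear map fixes symmetric polynomials and sends $x^\lambda$ to $s_\lambda$ for a partition $\lambda$. It annihilates $x_{i+1}f$ whenever $f$ is symmetric in $x_i,x_{i+1}$. Apply it to \eqref{e gf}. A Yamanouchi tableau has partition content, so it suffices to show that the other tableaux contribute zero in total.

Let $D_1,D_2,D_3,\dots$ be the sequence $U_{L-1},B_{L-1},U_{L-2},B_{L-2},\dots$, and put $D_0=B_L=\varnothing$. Read backward, $\dw(T)$ lists $D_1,D_2,\dots$, each in decreasing order. Call an index $j\ge1$ \emph{bad} if, for some $i\ge1$, we have $i+1\in D_j$ while $i$ and $i+1$ occur equally often in $D_1,\dots,D_{j-1}$. Then $T$ is Yamanouchi if and only if no index is bad.

Sort the non-Yamanouchi tableaux into classes according to their first bad index $j$ and the sets $D_1,\dots,D_j$. Fix a class, and fix an $i$ that makes $j$ bad. We have $i\notin D_{j-1}$. Otherwise this $i$ would be the last letter from $\{i,i+1\}$ read before $D_j$, and the Yamanouchi condition would fail just before it, contradicting the minimality of $j$.

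Within the class, each of the two flows is prescribed on all diagonals from some point on. The smallest prescribed diagonal carries $D_j$ for one flow and $D_{j-1}$ for the other. The two flows are completed independently, so the class has generating function
\[
\big(x^{D_1}\cdots x^{D_{j-1}}\big)\cdot f'\cdot\big(x^{D_j}f\big).
\]
Here $x^D=\prod_{s\in D}x_s$, and $f$, $f'$ are the polynomials of Lemma~\ref{l completions} for $D_j$, $D_{j-1}$. The first factor is symmetric in $x_i,x_{i+1}$ by the choice of $i$, and the second is symmetric by Lemma~\ref{l completions}(i). The third is $x_{i+1}$ times a polynomial symmetric in $x_i,x_{i+1}$: use Lemma~\ref{l completions}(i) if $i\notin D_j$, and Lemma~\ref{l completions}(ii) if $i\in D_j$. Hence $\Alt$ annihilates the generating function of each class.
\end{proof}

Let $*$ denote the internal product. For a skew shape, put $g_{\lambda\,\mu(d)\,\nu/\kappa}=\langle s_{\nu/\kappa}*s_{\mu(d)},s_\lambda\rangle$.

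\begin{corollary}\label{c count}
We have
\[
(1+t)\sum_{d=0}^{n-1}g_{\lambda\,\mu(d)\,\nu/\kappa}\,t^d=\sum_{T\in\FYT_\lambda(\nu/\kappa)}t^{\tc(T)}.
\]
\end{corollary}

\begin{proof}
Pieri's rule gives $(1+t)\sum_d s_{\mu(d)}t^d=\sum_{d=0}^n h_{n-d}e_d\,t^d$. The internal product with $h_{n-d}e_d$ restricts a character to $\mathcal S_{n-d}\times\mathcal S_d$, twists the second factor by the sign, and induces back. Hence
\[
s_{\nu/\kappa}*(h_{n-d}e_d)=\sum_{|\nu/\gamma|=d}s_{\gamma/\kappa}\,s_{\nu'/\gamma'} .
\]
Now apply Proposition~\ref{p count}.
\end{proof}

\subsection{Raisable and lowerable arcs}
An arc is \emph{raisable} if its right end is black, and \emph{lowerable} otherwise. A folded tableau is \emph{lowest} if all of its arcs are raisable. Let $\FYT^-_\lambda(\nu/\kappa)$ be the set of lowest elements of $\FYT_\lambda(\nu/\kappa)$.

The rule depends on the following invariance property, whose proof occupies Section~\ref{s flips}.

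\begin{theorem}\label{t invariance}
Flipping any arc of a folded Yamanouchi tableau gives a folded Yamanouchi tableau.
\end{theorem}

\begin{theorem}[Hook Product Rule I]\label{t rule 1}
For any partition $\lambda$ and skew shape $\nu/\kappa$ of size $n$,
\[
(1+t)\sum_{d=0}^{n-1}g_{\lambda\,\mu(d)\,\nu/\kappa}\,t^d=\sum_{T\in\FYT^-_\lambda(\nu/\kappa)}t^{\tc(T)}\prod_{a\in\Arc(T)}\big(1+t^{|a|}\big).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t invariance} and Proposition~\ref{p arcs}(iv), flips preserve $\FYT_\lambda(\nu/\kappa)$ and do not change the arcs. Distinct arcs share no edge, so their flips are commuting involutions. Flipping an arc switches it between raisable and lowerable and does not affect the status of the others. The orbit of a tableau with $k$ arcs therefore has $2^k$ elements, exactly one of which is lowest. If $T$ is this element, then the orbit has generating function $t^{\tc(T)}\prod_a(1+t^{|a|})$. Sum over the orbits and use Corollary~\ref{c count}.
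\end{proof}

By Proposition~\ref{p arcs}(ii) and (iii), every folded tableau has an arc of length $1$. The leftmost such arc is the same throughout an orbit. Cancelling its factor gives the following.

\begin{corollary}\label{c single}
The coefficient $g_{\lambda\,\mu(d)\,\nu/\kappa}$ is the number of tableaux in $\FYT_\lambda(\nu/\kappa)$ of total color $d$ whose leftmost arc of length $1$ is raisable.
\end{corollary}

The conditions in Theorem~\ref{t rule 1} and Corollary~\ref{c single} can be checked on a given tableau in polynomial time.

\begin{example}
For $\lambda=\nu=(2,1)$ there are six folded Yamanouchi tableaux. They form two orbits, each listed with its lowest element first:
\[
\left\{\ \tab{1&1\\2}\,,\quad \tab{1&\br1\\2}\,,\quad \tab{1&1\\ \br2}\,,\quad \tab{1&\br1\\ \br2}\ \right\},
\qquad
\left\{\ \tab{2&\br1\\ \br1}\,,\quad \tab{\br2&\br1\\ \br1}\ \right\}.
\]
Thus $(1+t)G_{\lambda\nu}(t)=(1+t)^2+t^2(1+t)$.
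\end{example}

\section{Flips and the Yamanouchi condition}\label{s flips}

A flip keeps the values on each diagonal but may change the order in which they are read. We show that this order matters only at certain positions, which we call ties, and that no arc passes through a tie.

\subsection{Ties}
Fix a folded tableau $T$ and an index $1\le i<n$. For $c\in\mathbb Z$, let $m_c(s)\in\{0,1,2\}$ be the number of letters of value $s$ on diagonal $c$, and put
\[
\delta_c=\sum_{c'>c}\big(m_{c'}(i)-m_{c'}(i+1)\big).
\]
Read $\dw(T)$ backward, and define the \emph{surplus} to be the number of letters of value $i$ read so far minus the number of value $i+1$. The surplus on arrival at diagonal $c$ is $\delta_c$. On that diagonal, those of the letters
\begin{equation}\label{e order}
i+1,\qquad i,\qquad \br{i+1},\qquad \br i
\end{equation}
that are present are read in the order shown. The tableau is Yamanouchi if and only if, for every $i$, the surplus is never negative.

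\begin{definition}
Diagonal $c$ is \emph{tight} for $i$ if $m_c(i+1)>\delta_c$. It is a \emph{tie} for $i$ if $\delta_c=0$ and the letters of \eqref{e order} present on it are exactly $i$ and $\br{i+1}$.
\end{definition}

Every tie is tight. Note that tightness depends only on the values on each diagonal, and not on the bars.

\begin{proposition}\label{p ties}
A folded tableau is Yamanouchi if and only if, for every $i$, every diagonal that is tight for $i$ is a tie for $i$.
\end{proposition}

\begin{proof}
The surplus is nonnegative throughout a diagonal that is not tight. On a tie it takes the values $0,1,0$. This proves the ``if'' direction.

Now let $T$ be Yamanouchi and let $c$ be tight for $i$. Since the surplus stays nonnegative, some letter of value $i$ on diagonal $c$ is read before the last letter of value $i+1$. By \eqref{e order}, this means
\begin{equation}\label{e tight}
i\in U_c,\qquad i+1\in B_c,\qquad \delta_c=m_c(i+1)-1 .
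\end{equation}

We claim that no tight diagonal has $i+1\in U_c$. Otherwise, choose the smallest such $c$. Then $\delta_c=1$ by \eqref{e tight}, and $i+1\in U_{c-1}$ by Lemma~\ref{l forced}. If $i\notin B_c$, then $\delta_{c-1}=0$, and the unbarred $i+1$ on diagonal $c-1$ makes the surplus negative. If $i\in B_c$, then $\delta_{c-1}=1$, and $i+1\in B_{c-1}$ by Lemma~\ref{l forced}. In that case $c-1$ is tight and has $i+1\in U_{c-1}$, contrary to the choice of $c$. This proves the claim.

Hence a tight diagonal has $m_c(i+1)=1$ and $\delta_c=0$. It remains to show that $i\notin B_c$. If $i\in B_c$, then $i\in B_{c+1}$ by Lemma~\ref{l forced}. The letter $\br i$ on diagonal $c+1$ is the last letter of value $i$ or $i+1$ read before diagonal $c$, so the surplus just before it is $-1$. This is a contradiction.
\end{proof}

\subsection{Ties lie on closed strands}

\begin{lemma}\label{l closed}
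Let $T$ be Yamanouchi and let $c$ be a tie for $i$. Then $e(c,i)$ and $e(c,i+1)$ lie on a closed strand.
\end{lemma}

\begin{proof}
Let $\{a,a+1,\dots,b\}$ be the maximal interval of ties for $i$ that contains $c$. For $a\le p\le b$, the edge $e(p,i)$ is single and black, and $e(p,i+1)$ is single and white. We show that the boundary of the rectangle with opposite corners $(a-1,i)$ and $(b,i+1)$ is a strand.

Let $v_p$ be the vertical edge from $(p,i)$ to $(p,i+1)$. For $a\le p\le b$, the white flow enters $(p,i+1)$ horizontally and so avoids $v_p$. For $a-1\le p\le b-1$, the black flow leaves $(p,i)$ horizontally and so avoids $v_p$.

\emph{The top and bottom sides.} Let $a\le p<b$. The white flow uses neither $v_p$ nor $e(p+1,i)$, so it does not visit $(p,i)$. The black flow uses neither $v_p$ nor $e(p,i+1)$, so it does not visit $(p,i+1)$. At both vertices, the two horizontal edges are therefore linked.

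\emph{The right side.} Diagonal $b+1$ is not a tie, so it is not tight, by Proposition~\ref{p ties}. Hence
\[
0=\delta_b=\delta_{b+1}-m_{b+1}(i+1)+m_{b+1}(i)\ge m_{b+1}(i),
\]
and neither flow leaves $(b,i)$ horizontally. Thus the black flow uses $v_b$, and the white flow does not visit $(b,i)$. So $e(b,i)$ is linked to $v_b$. Both flows visit $(b,i+1)$, and there the two incoming edges $v_b$ and $e(b,i+1)$ are linked.

\emph{The left side.} Diagonal $a-1$ is not tight, for the same reason, and $\delta_{a-1}=0$. Hence $m_{a-1}(i+1)=0$, and neither flow enters $(a-1,i+1)$ horizontally. Thus the white flow uses $v_{a-1}$, and the black flow does not visit $(a-1,i+1)$. So $e(a,i+1)$ is linked to $v_{a-1}$. Both flows visit $(a-1,i)$, and there the two outgoing edges $v_{a-1}$ and $e(a,i)$ are linked.
\end{proof}

\subsection{Completing the proof of the product rule}

\begin{proof}[Proof of Theorem~\ref{t invariance}]
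Let $T'$ be obtained from a folded Yamanouchi tableau $T$ by flipping an arc, and suppose that $c$ is tight for $i$ in $T'$. By Proposition~\ref{p arcs}(iv), the numbers $m_c(i)$, $m_c(i+1)$, and $\delta_c$ are the same for $T$ and $T'$. So $c$ is tight in $T$, and it is a tie in $T$ by Proposition~\ref{p ties}. By Lemma~\ref{l closed}, the edges $e(c,i)$ and $e(c,i+1)$ do not belong to the flipped arc. They keep their colors, so $c$ is a tie in $T'$. By Proposition~\ref{p ties}, $T'$ is Yamanouchi.
\end{proof}

\section{A second version of the rule, its symmetries, and shifted shapes}\label{s more}

From now on $\kappa=\varnothing$ and $L=n$. We show that the binomials attached to a lowest tableau depend only on the shape of its unbarred part (\S\ref{ss rule 2}). We then prove the two remaining assertions of Theorem~\ref{t main} (\S\ref{ss symmetries} and \S\ref{ss shifted}), and compare the result with the earlier rules (\S\ref{ss comparison}).

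\subsection{Hook Product Rule II}\label{ss rule 2}
Let $\gamma$ be a partition of size at most $n$. Write a closing parenthesis at each position of $S(\gamma)$ and an opening parenthesis at each other position of $I$. Let $\mathcal M(\gamma)$ be the set of pairs $p<q$ that are matched in the usual way. This is the cup diagram of $\gamma$, as used for instance in \cite{BS}. Define
\[
H_\gamma(t)=\prod_{(p,q)\in\mathcal M(\gamma)}\big(1+t^{q-p}\big),
\qquad
m^\gamma_{\lambda\nu}=\big|\{T\in\FYT^-_\lambda(\nu):\gamma(T)=\gamma\}\big| .
\]

\begin{lemma}\label{l parentheses}
If $T$ is a lowest folded tableau of shape $\nu$, then the pairs of exits joined by its arcs are exactly the elements of $\mathcal M(\gamma(T))$.
\end{lemma}

\begin{proof}
Black exits carry closing parentheses and white exits carry opening ones. Each arc has a white left end and a black right end. By Proposition~\ref{p arcs}(ii) and induction on length, its two ends are matched with each other.

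Since $S(\varnothing)=\{-L,\dots,-1\}$, every single black entrance is negative and every single white entrance is nonnegative. Through strands are disjoint and have ends of equal color. So, among the exits of through strands, all the black ones lie to the left of all the white ones. None of these is matched.
\end{proof}

Combining this with Theorem~\ref{t rule 1} gives the following.

\begin{corollary}[Hook Product Rule II]\label{c rule 2}
For all $\lambda,\nu\vdash n$,
\[
(1+t)G_{\lambda\nu}(t)=\sum_\gamma m^\gamma_{\lambda\nu}\,t^{\,n-|\gamma|}H_\gamma(t).
\]
\end{corollary}

\subsection{Symmetries}\label{ss symmetries}
Let $\mathcal C(\gamma)$ be the set of partitions $\beta$ such that $S(\beta)$ arises from $S(\gamma)$ by replacing $q$ with $p$ for some subset of the pairs $(p,q)\in\mathcal M(\gamma)$. These are the unbarred shapes that occur in the orbit of a lowest tableau with unbarred shape $\gamma$, and each occurs once. So Proposition~\ref{p count} gives
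\begin{equation}\label{e triangular}
\sum_{\gamma:\ \beta\in\mathcal C(\gamma)}m^\gamma_{\lambda\nu}
=\langle s_\beta\,s_{\nu'/\beta'},\,s_\lambda\rangle
=\sum_\alpha c^\lambda_{\alpha\beta}\,c^\nu_{\alpha'\beta},
\end{equation}
where the $c$'s are Littlewood--Richardson coefficients.

\begin{proposition}\label{p symmetry}
We have $m^\gamma_{\lambda\nu}=m^\gamma_{\nu\lambda}=m^{\gamma'}_{\lambda'\nu'}$. Every $T\in\FYT^-_\lambda(\nu)$ has at least $\max(\rk\lambda,\rk\nu)$ arcs.
\end{proposition}

\begin{proof}
The set $\mathcal C(\gamma)$ consists of $\gamma$ and partitions of smaller size. The equations \eqref{e triangular} therefore determine the numbers $m^\gamma_{\lambda\nu}$ by descending induction on $|\gamma|$. Their right sides are symmetric in $\lambda$ and $\nu$, which gives the first equality. The right sides are also unchanged when $\lambda$, $\nu$, and $\beta$ are all conjugated. Conjugating $\gamma$ replaces its word of parentheses by the mirror image, so $\beta\in\mathcal C(\gamma)$ if and only if $\beta'\in\mathcal C(\gamma')$. This gives the second equality.

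If $m^\gamma_{\lambda\nu}\ne0$, then $|\mathcal M(\gamma)|\ge\rk\nu$ by Proposition~\ref{p arcs}(iii) and Lemma~\ref{l parentheses}. Since $m^\gamma_{\nu\lambda}\ne0$ as well, $|\mathcal M(\gamma)|\ge\rk\lambda$.
\end{proof}

This proves Theorem~\ref{t main}(i).

\begin{example}\label{ex 321}
For $\lambda=\nu=(3,2,1)$, solving \eqref{e triangular} gives the following nonzero terms, and hence \eqref{e 321}.
\[
\begin{array}{c|ccccc}
\gamma&(3,2,1)&(3,1)&(2,1,1)&(2,2)&(2,1)\\ \hline
m^\gamma_{\lambda\nu}&1&1&1&1&2\\
H_\gamma(t)&(1+t)^3&(1+t)^2&(1+t)^2&(1+t)(1+t^3)&(1+t)^2
\end{array}
\]
Thus $G_{\lambda\nu}(t)=1+2t+4t^2+4t^3+2t^4+t^5$.
\end{example}

\subsection{The number of terms with a given number of factors}\label{ss shifted}
We need the following specialization of a refined Cauchy identity of Kirillov--Noumi \cite{KN} and Warnaar \cite{War}. We recall its proof.

\begin{lemma}\label{l cauchy}
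Put $\phi_j=1+(-1)^jw$. In variables $x_1,\dots,x_L$ and $y_1,\dots,y_L$,
\[
\sum_{\xi}2^{\ell(\xi)}\Big(\prod_{j=0}^{L-\ell(\xi)-1}\phi_j\Big)P_\xi(x)P_\xi(y)
=\prod_{i,j=1}^L(1+x_iy_j)\sum_\beta\Big(\prod_{r=1}^L\phi_{\beta_r+L-r}\Big)s_\beta(x)s_\beta(y),
\]
where $\xi$ runs over strict partitions and $\beta$ over all partitions, both with at most $L$ parts.
\end{lemma}

\begin{proof}
Let $T_{q,i}$ substitute $qx_i$ for $x_i$. Macdonald's operator
\[
\mathcal D_q=\sum_{J\subseteq\{1,\dots,L\}}w^{|J|}u^{\binom{|J|}2}\prod_{i\in J,\ j\notin J}\frac{ux_i-x_j}{x_i-x_j}\ \prod_{i\in J}T_{q,i}
\]
acts on the Macdonald polynomial $P_\rho(x;q,u)$ by the scalar $\prod_{r=1}^L(1+wq^{\rho_r}u^{L-r})$ \cite[VI \S3 and (4.15)]{Mac}. For $q=0$ these eigenfunctions are the Hall--Littlewood polynomials $P_\rho(x;u)$, and for $q=u$ they are the Schur polynomials. The two Cauchy kernels are
\[
\Pi=\prod_{i,j}\frac{1-ux_iy_j}{1-x_iy_j}=\sum_\rho P_\rho(x;u)Q_\rho(y;u),
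\qquad
\Omega=\prod_{i,j}\frac1{1-x_iy_j}=\sum_\beta s_\beta(x)s_\beta(y).
\]
Both $T_{0,i}\Pi/\Pi$ and $T_{u,i}\Omega/\Omega$ equal $\prod_j(1-x_iy_j)/(1-ux_iy_j)$, which involves no $x$-variable other than $x_i$. It follows that
\[
\mathcal D_0\Pi=(\Pi/\Omega)\,\mathcal D_u\Omega=\prod_{i,j}(1-ux_iy_j)\ \mathcal D_u\Omega .
\]
Expand both sides in eigenfunctions and set $u=-1$. If $\rho$ is strict, then $P_\rho(x;-1)$ is the Schur $P$-function and $Q_\rho(y;-1)=2^{\ell(\rho)}P_\rho(y)$. Otherwise $Q_\rho(y;-1)=0$ \cite[III \S8]{Mac}.
\end{proof}

\begin{theorem}\label{t shifted}
For every $k$, the number of $T\in\FYT^-_\lambda(\nu)$ with exactly $k$ arcs is $\sum_\xi b_{\xi\lambda}b_{\xi\nu}$, summed over the strict partitions $\xi$ of $n$ with $k$ parts.
\end{theorem}

\begin{proof}
For $0\le k\le L$, put $\Phi_k=2^k\phi_0\phi_1\cdots\phi_{L-k-1}$. Take the coefficient of $s_\lambda(x)s_\nu(y)$ in Lemma~\ref{l cauchy}. By the dual Cauchy identity, the coefficient of $s_\lambda(x)s_\nu(y)$ in $\prod(1+x_iy_j)\,s_\beta(x)s_\beta(y)$ is $\sum_\alpha c^\lambda_{\alpha\beta}c^\nu_{\alpha'\beta}$. By Proposition~\ref{p count}, this counts the $T\in\FYT_\lambda(\nu)$ with $\gamma(T)=\beta$. Hence
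\begin{equation}\label{e weighted}
\sum_\xi b_{\xi\lambda}b_{\xi\nu}\,\Phi_{\ell(\xi)}
=\sum_{T\in\FYT_\lambda(\nu)}\ \prod_{p\in S(\gamma(T))}\phi_{p+L}.
\end{equation}

We evaluate the right side on one orbit with $k$ arcs. Each arc contributes either one of its ends $p<q$ to $S(\gamma(T))$, independently of the other arcs. Since $q-p$ is odd, this gives a factor $\phi_{p+L}+\phi_{q+L}=2$.

Number the exits of the through strands $p_0<p_1<\cdots$. There are $L$ black exits in all, so $L-k$ of the $p_j$ are black. As in the proof of Lemma~\ref{l parentheses}, these are $p_0,\dots,p_{L-k-1}$. Exactly $p_j+L$ exits lie to the left of $p_j$. Of these, $j$ belong to through strands, and the others are paired by arcs. So $p_j+L\equiv j\pmod2$, and $\phi_{p_j+L}=\phi_j$.

The orbit therefore contributes exactly $\Phi_k$ to \eqref{e weighted}. The polynomials $\Phi_k$ have distinct degrees in $w$, so they are linearly independent. Comparing their coefficients in \eqref{e weighted} proves the theorem.
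\end{proof}

This completes the proof of Theorem~\ref{t main}. As a check, $s_{321}$ occurs in $P_{6}$, $P_{51}$, $P_{42}$, $P_{321}$ with coefficients $0$, $1$, $2$, $1$. The theorem predicts $1^2+2^2=5$ terms with two factors and one term with three, in agreement with Example~\ref{ex 321}.

\subsection{Comparison with the earlier hook rules}\label{ss comparison}
A single involution shows that $G_{\lambda\nu}(t)$ has nonnegative coefficients, but it does not relate different coefficients to one another. The additional involutions do.

\begin{corollary}\label{c inequalities}
Let $r=\max(\rk\lambda,\rk\nu)$. Write $g_d=\gc$ for $0\le d<n$, and $g_d=0$ for other $d$.
\begin{enumerate}
\item[(i)] For every $d$,
\[
g_d\ \le\ \sum_\xi\binom{\ell(\xi)-1}{\lfloor(\ell(\xi)-1)/2\rfloor}\,b_{\xi\lambda}b_{\xi\nu}\ \le\ \frac1{\sqrt r}\sum_e g_e .
\]
\item[(ii)] If $\lambda$ and $\nu$ are not both hooks, then $G_{\lambda\nu}(t)=(1+t)A(t)+(1+t^3)B(t)$ for some polynomials $A$, $B$ with nonnegative integer coefficients. In particular,
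\[
g_d\le g_{d-3}+g_{d-1}+g_{d+1}+g_{d+3}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
A lowest tableau with $k$ arcs contributes to $G_{\lambda\nu}(t)$ a power of $t$ times a product of $k-1$ binomials. The subsets of these binomials whose exponents have a given sum form an antichain. As in Erd\H{o}s's argument \cite{Erd}, Sperner's theorem then bounds each coefficient of the product by $\binom{k-1}{\lfloor(k-1)/2\rfloor}$. This is at most $2^{k-1}/\sqrt k$, while the coefficients sum to $2^{k-1}$. Since $k\ge r$, statement (i) follows from Theorem~\ref{t shifted}.

In (ii) we have $r\ge2$. A forest with at least two vertices either has two leaves or is a chain. So each lowest tableau has either two arcs of length $1$, or arcs of lengths $1$ and $3$. This gives the decomposition. Each monomial of $A$ or $B$ that contributes to $g_d$ contributes equally to one of $g_{d\pm1}$, $g_{d\pm3}$, which gives the inequality.
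\end{proof}

\begin{example}
Let $\lambda=\nu$ be the $r\times r$ square. The right side of \eqref{e triangular} is $1$ if $\beta$ is a self-conjugate partition contained in the square, and $0$ otherwise. So there are $2^r$ folded Yamanouchi tableaux. They form a single orbit, whose lowest element has $\gamma=\nu$, and
\[
(1+t)G_{\lambda\nu}(t)=(1+t)(1+t^3)\cdots(1+t^{2r-1}).
\]
The bound in Theorem~\ref{t main}(i) is thus attained for every $r$. Long arcs are also unavoidable: here $g_0=1$ and $g_1=0$, so $G_{\lambda\nu}(t)$ is not $1+t$ times a polynomial with nonnegative coefficients.
\end{example}

Proposition~\ref{p symmetry} and Theorem~\ref{t shifted} were proved by comparing generating functions. We do not have bijective proofs of them.

\begin{problem}
Find an explicit bijection from $\FYT^-_\lambda(\nu)$ to the pairs of Stembridge's tableaux counted by $\sum_\xi b_{\xi\lambda}b_{\xi\nu}$, taking the number of arcs to $\ell(\xi)$. Describe $\gamma(T)$ directly in terms of the pair.
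\end{problem}

\end{document}
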